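\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\D}{{\mathrm D}}
\newcommand{\Hess}{{\mathrm{Hess}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\bRic}{{\bf Ricci}}
\newcommand{\bDelta}{{\bf \Delta}}
\newcommand{\bdiv}{\operatorname{\mathbf{div}}}
\newcommand{\bL}{{\bf L}}
\newcommand{\Test}{{\rm TestF}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\rcdkn}{{\rm RCD}^*(K,N)}

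\title{\large\bf A short proof of the conformal transformation formula\\
on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Han's formula for the measure-valued Ricci tensor of
an $\rcdkn$ space after a conformal change of the distance and an independent
change of the measure. The original proof expands the new $\Gamma_2$ operator
and the squared norm of the new Hessian, and subtracts. Here neither is
expanded: the formula is read off from the difference of the two Hessians by
one pairing, one divergence and one trace. We also derive the resulting
curvature-dimension bounds.
\end{abstract}

\tableofcontents

\section{Introduction}

When the metric $g$ of an $n$-dimensional Riemannian manifold is replaced by
$e^{2w}g$, the Ricci tensor becomes (\cite[Theorem 1.159]{Besse})
\begin{equation}\label{eq:smooth}
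{\rm Ricci}'={\rm Ricci}-(n-2)(\Hess_w-\d w\otimes\d w)
-\big(\Delta w+(n-2)|\d w|^2\big)g.
\end{equation}
The transformation itself needs no smooth structure. From a metric measure
space $M=(X,\d,\mm)$ and two bounded continuous functions $v,w$ one obtains
$M'=(X,\d',\mm')$, where
\begin{equation}\label{eq:def}
\mm'=e^v\mm,\qquad
\d'(x,y)=\inf_\gamma\int_0^1e^{w(\gamma_t)}|\dot\gamma_t|\,\d t
\end{equation}
and $\gamma$ ranges over the absolutely continuous curves from $x$ to $y$.

Sturm \cite{Sturm18} extended \eqref{eq:smooth} to diffusion operators acting
on an algebra of smooth functions. Using the calculus of Savar\'e \cite{Savare}
and Gigli \cite{Gigli}, Han \cite[Theorem 3.13]{HanC} then found the exact
transformation law of the $N'$-Ricci tensor when $M$ is an $\rcdkn$ space and
$v,w$ are test functions. Curvature bounds for time changes ($v=2w$) with
rougher weights were later obtained in \cite{HS, Sturm20, BRRT}; we do not
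consider such weights.

The purpose of this paper is to reprove Han's theorem, for all $v,w$ and $N'$.
The Ricci tensor is built from ${\bf\Gamma}_2(f)-|\Hess_f|^2_\HS\,\mm$. In
\cite{HanC}, and again in \cite{HS}, both terms on $M'$ are written out in
terms of $M$, and a number of summands are then seen to cancel. We work instead
with the sum and the difference of the Hessians $H$ and $H'$ of $f$ on the two
spaces. The difference is
\begin{equation}\label{eq:intro}
H'-H=\Gamma(w,f)\,g-\d f\otimes\d w-\d w\otimes\d f,
\end{equation}
and we use it in three ways.
\begin{itemize}
\item[1)] Paired with $H+H'$, it gives the change of $|\Hess_f|^2_\HS$.
\item[2)] Contracted with $\nabla f$, it compares the gradients of $\Gamma(f)$
and $\Gamma'(f)$. One divergence then compares their Laplacians.
\item[3)] Its trace gives the dependence on the dimension and on $N'$.
\end{itemize}
The same term $2(H+H')(\nabla f,\nabla w)$ appears in 1) and in 2), so it drops
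out without being evaluated. No tensor is squared out, and only the first order
Leibniz rule is needed. The weight $v$ is absorbed in the divergence, as in the
drift transformation of Bakry and \'Emery \cite{BE}. The outcome,
Theorem~\ref{th:main}, is Han's formula in a factored form.

Only this derivation is claimed as new. The preparatory
Propositions~\ref{prop:sob}, \ref{prop:lap} and \ref{prop:hess} are due to Han,
and we prove them in essentially his way. For the curvature-dimension condition
one also needs the Sobolev-to-Lipschitz property of $M'$. Here the optimal
transport argument of \cite{HanC} is replaced by a truncation, following the
localization of gradient bounds in \cite[Section 3]{AGS-B}. No result of
\cite{HanC} is used.

Section 2 fixes the notation and states the facts we quote. Section 3.1 treats
the first order structure and the Laplacian of $M'$. Section 3.2 contains the
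proof of the formula and its consequences.

\section{Preliminaries}

\begin{assumption}\label{ass}
$M=(X,\d,\mm)$ is an $\rcdkn$ space with $K\in\R$, $1\le N<\infty$ and
${\rm supp}\,\mm=X$. In particular $(X,\d)$ is a complete separable length
space, $W^{1,2}(M)$ is a Hilbert space, and
$\mm(B_r(x_0))\le c_1e^{c_2r^2}$ for some constants $c_1,c_2$ and all $r>0$.
\end{assumption}

Write $\lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/\d(x,y)$. A function $f\in L^2$
belongs to $W^{1,2}(M)$ if there are Lipschitz functions $f_k\to f$ in $L^2$
such that $\lip f_k$ converges in $L^2$. The $\mm$-a.e.\ smallest such limit is
$|\D f|$, see \cite{AGS-C}. Polarizing $\Gamma(f)=|\D f|^2$ gives
$\Gamma(f,h)$.

We use the modules of \cite[Chapters 1--2]{Gigli}. Up to isomorphism,
$L^2(T^*M)$ is the only $L^2$-normed module generated by the image of a linear
map $\d$ on $W^{1,2}(M)$ with $|\d f|=|\D f|$. Its dual is $L^2(TM)$, with
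pointwise scalar product $g$, and $\nabla f$ is defined by
$\d h(\nabla f)=\Gamma(h,f)$. The differential is local and obeys the Leibniz
and chain rules. The local dimension of $L^2(TM)$ is a Borel function, denoted
by $n=\dim_{\rm loc}$, and $\dim_{\max}M$ is its essential supremum. A
\emph{tensor} is a continuous $L^\infty$-bilinear map from $[L^2(TM)]^2$ to
$L^0$. Its trace and Hilbert--Schmidt norm are those of its matrix in a local
orthonormal basis.

The Laplacian $\Delta$, with domain $\D(\Delta)\subset L^2$, is the generator of
the form $\int\Gamma(f,h)\,\d\mm$. A vector field $V\in L^2(TM)$ \emph{has a
divergence} if there is a finite signed measure $\bdiv V$ with
\[
\int\varphi\,\d(\bdiv V)=-\int\d\varphi(V)\,\d\mm
\]
for all Lipschitz $\varphi$ with bounded support. We put
$\bDelta h=\bdiv\nabla h$ when this exists. Testing with $\varphi\psi$ gives the
Leibniz rule
\begin{equation}\label{eq:leibniz}
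\bdiv(\psi V)=\psi\bdiv V+\d\psi(V)\,\mm
\end{equation}
in two cases: when $V$ has a divergence and $\psi$ is bounded and Lipschitz with
$|\D\psi|\in L^2$; and when $V=\nabla h$, $h\in\D(\Delta)$ and
$\psi\in W^{1,2}\cap L^\infty$, with $\bdiv V$ read as $\Delta h\,\mm$.

The test functions are
\[
\Test(M)=\big\{f\in\D(\Delta)\cap L^\infty:\ |\D f|\in L^\infty,\
\Delta f\in W^{1,2}(M)\big\}.
\]
This class contains the one used in \cite{HanC}. The \emph{Hessian} of a test
function $f$ is the symmetric tensor satisfying
\begin{equation}\label{eq:hess}
\Hess_f(\nabla h,\nabla h)=\Gamma(h,\Gamma(f,h))-\tfrac12\Gamma(f,\Gamma(h))
\qquad\text{for all }h\in\Test(M).
\end{equation}
By polarization,
\begin{equation}\label{eq:hessf}
2\,\Hess_f(\nabla f,\nabla h)=\Gamma(h,\Gamma(f)).
\end{equation}

\begin{definition}[$N'$-Ricci tensor, \cite{Gigli, HanR}]
For $N'\in\R\cup\{\infty\}$ let $\kappa=1/(N'-n)$, with $\kappa=0$ on
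$\{n=N'\}$ and $\kappa\equiv0$ if $N'=\infty$. For $f\in\Test(M)$ put
\begin{align*}
{\bf\Gamma}_2(f)&=\tfrac12\bDelta\Gamma(f)-\Gamma(f,\Delta f)\,\mm,\\
\bRic_{N'}(\nabla f,\nabla f)&={\bf\Gamma}_2(f)
-\big(|\Hess_f|_\HS^2+\kappa\,(\Delta f-\tr\Hess_f)^2\big)\mm.
\end{align*}
\end{definition}

These objects exist on $M$ by the following known facts.

\begin{proposition}\label{prop:known}
Under Assumption \ref{ass}:
\begin{itemize}
\item[a)] {\rm(\cite{AGS-M, AGMR})} $M$ has the Sobolev-to-Lipschitz property:
if $f\in W^{1,2}$ and $|\D f|\le\lambda$ a.e., then $f$ has a
$\lambda$-Lipschitz representative. We always choose this representative.
\item[b)] {\rm(\cite[Section 3.3]{Gigli}, \cite[Lemma 2.4]{HS})} If
$f,h\in\D(\Delta)$ have bounded gradients, then $\Gamma(f,h)\in W^{1,2}$.
\item[c)] {\rm(\cite[Lemma 3.2]{Savare}, \cite[Theorem 3.3.8]{Gigli})} For
$f\in\Test(M)$, both $\bDelta\Gamma(f)$ and $\Hess_f$ exist, and
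$|\Hess_f|_\HS\in L^2$. Gradients of test functions generate $L^2(TM)$, so
\eqref{eq:hess} determines $\Hess_f$.
\item[d)] {\rm(\cite[Proposition 3.2, Theorem 3.3]{HanR})} We have $n\le N$.
For $f\in\Test(M)$, $\tr\Hess_f=\Delta f$ a.e.\ on $\{n=N\}$, and
$\bRic_N(\nabla f,\nabla f)\ge K\Gamma(f)\,\mm$.
\end{itemize}
\end{proposition}

Two more facts are needed only for Corollary \ref{cor:rcd}. First, the heat
semigroup of $M$ satisfies
\begin{equation}\label{eq:heat}
\big\||\D P_t\phi|\big\|_{L^p}\le e^{|K|t}\,t^{-1/2}\|\phi\|_{L^p},
\qquad \phi\in L^2\cap L^p,\quad p=2,\infty,
\end{equation}
by the spectral theorem for $p=2$ and by \cite{AGS-M, AGMR} for $p=\infty$.
The second is the Bakry--\'Emery characterization of the ${\rm RCD}^*$ condition.

\begin{proposition}[\cite{AGS-B, EKS}]\label{prop:be}
Let $K'\in\R$ and $N'\in[1,\infty]$. Consider a complete separable length space
with a fully supported measure $\mm$, a Hilbertian $W^{1,2}$, the volume bound
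of Assumption~\ref{ass} and the Sobolev-to-Lipschitz property. It is
${\rm RCD}^*(K',N')$ if
\begin{equation}\label{eq:be}
\frac12\int\Gamma(f)\Delta\varphi\,\d\mm\ge
\int\varphi\Big(\Gamma(f,\Delta f)+K'\Gamma(f)+\frac{(\Delta f)^2}{N'}\Big)\d\mm
\end{equation}
whenever $f,\varphi\in\D(\Delta)$, $\Delta f\in W^{1,2}$, $\varphi\ge0$ and
$\varphi,\Delta\varphi\in L^\infty$.
\end{proposition}

\section{Main results}

\subsection{Conformal transformation}

Fix $v,w\in\Test(M)$ and define $M'$ by \eqref{eq:def}. Objects of $M'$ carry a
prime. We do not assume any curvature bound on $M'$, so their existence is part
of what is proved.

\begin{proposition}[Sobolev space and tangent module]\label{prop:sob}
The spaces $M$ and $M'$ have the same Sobolev functions, the same (co)tangent
module and the same local dimension. Moreover
\[
\Gamma'=e^{-2w}\Gamma,\qquad \nabla'=e^{-2w}\nabla,\qquad g'=e^{2w}g,
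\]
and $\tr'A=e^{-2w}\tr A$, $|A|'_\HS=e^{-2w}|A|_\HS$ for every tensor $A$.
\end{proposition}

\begin{proof}
As $v,w$ are bounded, the two spaces have the same Lipschitz functions and
equivalent $L^2$ norms. Suppose that $|w-w(x)|\le\epsilon$ on $B_r(x)$, and let
$y\in B_r(x)$. Almost minimizing curves from $x$ to $y$ stay in this ball, and
every curve from $x$ to $y$ has length at least $\d(x,y)$ inside it. Hence
\[
e^{w(x)-\epsilon}\d(x,y)\le\d'(x,y)\le e^{w(x)+\epsilon}\d(x,y).
\]
So $\lip'=e^{-w}\lip$, and the definition of $W^{1,2}$ gives equality of the
Sobolev spaces and $|\D f|'=e^{-w}|\D f|$. Thus $L^2(T^*M)$, with the norm
$e^{-w}|\cdot|$ and the same $\d$, is the cotangent module of $M'$. The rest
follows by duality, a basis $(e_i)$ being $g$-orthonormal exactly when
$(e^{-w}e_i)$ is $g'$-orthonormal.
\end{proof}

From now on
\[
u=v-2w,\qquad \bdiv_uV=\bdiv V+\d u(V)\,\mm,
\]
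and we write $\bL h=\bdiv_u\nabla h$ and $Lh=\Delta h+\Gamma(u,h)$. Clearly
$\bdiv_u$ also satisfies \eqref{eq:leibniz}.

\begin{proposition}[Laplacian]\label{prop:lap}
We have $\bDelta'=e^u\bL$ and $\Delta'=e^{-2w}L$, with equality of domains, and
$\Test(M')=\Test(M)$.
\end{proposition}

\begin{proof}
For $\varphi,h\in W^{1,2}$,
\[
\int\Gamma'(\varphi,h)\,\d\mm'=\int e^u\Gamma(\varphi,h)\,\d\mm
=\int\big(\Gamma(e^u\varphi,h)-e^u\varphi\,\Gamma(u,h)\big)\d\mm.
\]
Multiplication by $e^u$ is a bijection of $W^{1,2}$, and of the Lipschitz
functions with bounded support. This proves both formulas. If
$h\in\D(\Delta)$ has bounded gradient, then $\Gamma(u,h)\in W^{1,2}$ by
Proposition~\ref{prop:known}~b), so $\Delta'h\in W^{1,2}$ if and only if
$\Delta h\in W^{1,2}$.
\end{proof}

The next proposition plays no role in the proof of Theorem \ref{th:main}.

\begin{proposition}[Sobolev-to-Lipschitz property]\label{prop:stl}
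$M'$ has the Sobolev-to-Lipschitz property.
\end{proposition}

\begin{proof}
Let $f\in W^{1,2}$ with $|\D f|'\le1$, that is, $|\D f|\le e^w$. By
Proposition~\ref{prop:known}~a) we may take $f$ Lipschitz. Given $x\in X$ and
$\lambda>e^{w(x)}$, choose $r>0$ with $e^w\le\lambda$ on $B_r(x)$, and set
\[
h=\min\big\{|f-f(x)|,\ \lambda(r-\d(x,\cdot))^+\big\}.
\]
By locality $|\D h|\le\lambda$ a.e., so the continuous function $h$ is
$\lambda$-Lipschitz. Near $x$ it equals $|f-f(x)|$, whence
$\lip f(x)\le\lambda$. Therefore $\lip f\le e^w$ everywhere, and integration
along curves gives $|f(x)-f(y)|\le\d'(x,y)$.
\end{proof}

\subsection{Ricci curvature tensor under conformal transformation}

\begin{proposition}[Hessian]\label{prop:hess}
Every test function $f$ has a unique Hessian on $M'$, namely
\begin{equation}\label{eq:diff}
\Hess'_f=\Hess_f+\Gamma(w,f)\,g-\d f\otimes\d w-\d w\otimes\d f.
\end{equation}
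\end{proposition}

\begin{proof}
By the Leibniz rule, the right side of \eqref{eq:hess} on $M'$ is
\begin{multline*}
e^{-2w}\Big(\Gamma\big(h,e^{-2w}\Gamma(f,h)\big)
-\tfrac12\Gamma\big(f,e^{-2w}\Gamma(h)\big)\Big)\\
=e^{-4w}\Big(\Hess_f(\nabla h,\nabla h)-2\Gamma(w,h)\Gamma(f,h)
+\Gamma(w,f)\Gamma(h)\Big).
\end{multline*}
This is the value of the tensor \eqref{eq:diff} on $(\nabla'h,\nabla'h)$. The
fields $\nabla'h$ generate the tangent module, which gives uniqueness.
\end{proof}

\begin{theorem}[Ricci tensor under conformal transformation]\label{th:main}
Let $M$ satisfy Assumption \ref{ass}, let $v,w,f\in\Test(M)$ and
$N'\in\R\cup\{\infty\}$. With $u=v-2w$, put
\[
a=\Gamma(w,f),\qquad b=\Gamma(u,f),\qquad c=b+(2-n)a,\qquad
Z=\Delta f-\tr\Hess_f.
\]
Then $\bRic'_{N'}(\nabla'f,\nabla'f)$ is a well defined finite measure, and
\begin{equation}\label{eq:main}
\bRic'_{N'}(\nabla'f,\nabla'f)
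=e^{v-4w}\big(\bRic_{N'}(\nabla f,\nabla f)+R(f)\,\mm\big),
\end{equation}
where
\[
R(f)=ab-\Hess_u(\nabla f,\nabla f)-\Gamma(f)\,Lw+(a-\kappa c)(2Z+c).
\]
\end{theorem}

\begin{proof}
Write $H=\Hess_f$, $H'=\Hess'_f$, $G=\Gamma(f)$ and $G'=\Gamma'(f)=e^{-2w}G$.
All norms and traces below are those of $M$. Formula \eqref{eq:hessf}, used once
on each space, gives
\[
E:=2(H+H')(\nabla f,\nabla w)=\Gamma(w,G)+e^{2w}\Gamma(w,G').
\]

\emph{Pairing.} The scalar product of \eqref{eq:diff} with $H+H'$ is
\begin{equation}\label{eq:one}
|H'|_\HS^2-|H|_\HS^2=a\tr(H+H')-E.
\end{equation}

\emph{Divergence.} We have $e^{2w}\nabla G'=\nabla G-2G\nabla w$. The right side
has a divergence, hence so has $\nabla G'$, by \eqref{eq:leibniz}. Applying
$\frac12\bdiv_u$ to both sides, we get
\begin{equation}\label{eq:two}
\tfrac12e^{2w}\bL G'-\tfrac12\bL G=-(E+G\,Lw)\,\mm.
\end{equation}

\emph{Trace.} By \eqref{eq:diff}, $\tr H'=\tr H+(n-2)a$. Hence
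\begin{equation}\label{eq:three}
Lf-\tr H=Z+b,\qquad Lf-\tr H'=Z+c.
\end{equation}

Now insert Propositions \ref{prop:sob} and \ref{prop:lap} in the definition of
$\bRic'_\infty$, noting that
$e^{4w}\Gamma'(f,\Delta'f)=\Gamma(f,Lf)-2aLf$. Then use
\eqref{eq:one}--\eqref{eq:three}. The term $E$ cancels:
\begin{align*}
e^{4w-v}\bRic'_\infty(\nabla'f,\nabla'f)
&=\tfrac12e^{2w}\bL G'-\big(\Gamma(f,Lf)-2aLf+|H'|^2_\HS\big)\mm\\
&=\tfrac12\bL G-\big(\Gamma(f,Lf)+|H|^2_\HS\big)\mm\\
&\qquad+\big(a(b+2Z+c)-G\,Lw\big)\mm.
\end{align*}
By the definition \eqref{eq:hess} of $\Hess_u$,
\[
\tfrac12\bL G-\Gamma(f,Lf)\,\mm={\bf\Gamma}_2(f)-\Hess_u(\nabla f,\nabla f)\,\mm.
\]
This proves \eqref{eq:main} for $N'=\infty$. For finite $N'$, by
\eqref{eq:three}, the definition subtracts $\kappa(Z+c)^2\mm$ from
$e^{4w-v}\bRic'_\infty$ and $\kappa Z^2\mm$ from $\bRic_\infty$. The two
densities differ by $\kappa c(2Z+c)$, which is the remaining term of $R(f)$.
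All the densities above are integrable, because $n$ and $\kappa$ are bounded.
\end{proof}

\begin{remark}
Where $n\ne N'$, substituting $c=b+(2-n)a$ and $1-\kappa(2-n)=\kappa(N'-2)$
gives the expression in \cite[Theorem 3.13]{HanC}:
\begin{align*}
R(f)={}&a\Big(\frac{(2-n)(N'-2)}{N'-n}\,a+2Z+2b-\frac{2(2-n)Z}{N'-n}\Big)
-\Hess_u(\nabla f,\nabla f)\\
&-\Gamma(f)\big(\Gamma(u,w)+\Delta w\big)
-\frac{b}{N'-n}\big(b+2Z+(4-2n)a\big).
\end{align*}
The hypothesis $N<\infty$ served only to bound $n$, since parts a)--c) of
Proposition~\ref{prop:known} hold on every ${\rm RCD}(K,\infty)$ space. The same
proof therefore applies to such a space whenever $n$ is finite, as the formula
requires. If $n$ is unbounded, \eqref{eq:main} is read on each set $\{n\le k\}$.
\end{remark}

The analogue of \eqref{eq:smooth} is the case in which the last product in
$R(f)$ vanishes.

\begin{corollary}\label{cor:N}
If $v=Nw$ and $N'=N$, then \eqref{eq:main} holds with
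\[
R(f)=-(N-2)\big(\Hess_w(\nabla f,\nabla f)-\Gamma(w,f)^2\big)
-\big(\Delta w+(N-2)\Gamma(w)\big)\Gamma(f).
\]
\end{corollary}

\begin{proof}
Here $u=(N-2)w$ and $c=(N-n)a$. On $\{n<N\}$ we have $a=\kappa c$. On $\{n=N\}$
we have $Z=c=0$, by Proposition~\ref{prop:known}~d).
\end{proof}

We finish with the curvature-dimension condition.

\begin{corollary}\label{cor:rcd}
Let $K'\in\R$ and $N'\in[N,\infty]$. Suppose that either $N'>\dim_{\max}M$, or
$N'=N$ and $v=Nw$. If
\[
K\Gamma(f)+R(f)\ge K'e^{2w}\Gamma(f)\quad\mm\text{-a.e.,}
\qquad\text{for all }f\in\Test(M),
\]
then $M'$ is an ${\rm RCD}^*(K',N')$ space.
\end{corollary}

\begin{proof}
Let $f$ be a test function. Proposition \ref{prop:known} d) gives
$\bRic_{N'}\ge\bRic_N\ge K\Gamma\,\mm$, so $\bRic'_{N'}\ge K'\Gamma'\,\mm'$ by
\eqref{eq:main}. The function $Z'=\Delta'f-\tr'\Hess'_f=e^{-2w}(Z+c)$ vanishes
a.e.\ on $\{n=N'\}$, as in the previous proof. By the Cauchy--Schwarz
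inequality, $(\Delta'f)^2/N'\le(|\Hess'_f|'_\HS)^2+\kappa Z'^2$. Thus
\begin{equation}\label{eq:bochner}
{\bf\Gamma}'_2(f)\ge\Big(K'\Gamma'(f)+\frac{(\Delta'f)^2}{N'}\Big)\mm'.
\end{equation}
The distance $\d'$ is a length distance comparable to $\d$, and $\mm'$ is
comparable to $\mm$. By Propositions \ref{prop:sob} and \ref{prop:stl}, we can
apply Proposition \ref{prop:be} to $M'$ once \eqref{eq:be} is checked for all
admissible $f,\varphi$. This is a standard approximation, which we spell out.

We claim that $h\in\D(\Delta')$ has bounded gradient if
$h,\Delta'h\in L^\infty$. Let
$J=(\lambda-\Delta)^{-1}=\int_0^\infty e^{-\lambda t}P_t\,\d t$ and
$T\phi=\Gamma(u,J\phi)$. For large $\lambda$, \eqref{eq:heat} shows that $T$ has
norm less than $1$ on $L^2$ and on $L^2\cap L^\infty$, so $I-T$ is invertible on
both. The function $\phi=(\lambda-\Delta)h\in L^2$ satisfies
\[
(I-T)\phi=\lambda h-e^{2w}\Delta'h\in L^2\cap L^\infty.
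\]
Hence $\phi$ is bounded, and so is $|\D h|=|\D J\phi|$ by \eqref{eq:heat}.

By the claim, every admissible $\varphi$ is bounded and Lipschitz. Integrate it
against \eqref{eq:bochner}, using Lipschitz cut-offs and the finiteness of
$\bDelta'\Gamma'(f)$. This gives \eqref{eq:be} on $M'$ for test functions $f$.
For a general admissible $f$, let $\phi_k$ be the truncation of $f-\Delta'f$ at
the levels $\pm k$, and put $f_k=(1-\Delta')^{-1}\phi_k$. By the Markov property,
$f_k$ and $\Delta'f_k=f_k-\phi_k$ are bounded, so $f_k$ is a test function by
the claim. Since $f_k\to f$ and $\Delta'f_k\to\Delta'f$ in $W^{1,2}$, inequality
\eqref{eq:be} passes to the limit.
\end{proof}

\begin{remark}
Together with Corollary \ref{cor:N}, the case $v=Nw$ is
\cite[Corollary 3.15]{HanC}. The other case corresponds to
\cite[Corollary 3.16]{HanC}, with two corrections to the arXiv statement: the
supremum over $f$ there should be an infimum, and $N'\ge N$ is needed, as the
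choice $v=w=0$ shows.
\end{remark}

\end{document}
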